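\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ass}{{\rm Ass}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\Frac}{{\rm Frac}}
\newcommand{\wa}{\widehat\alpha}
\newcommand{\V}{\mathcal V}

\begin{document}

\title{The Waldschmidt constant for arbitrary homogeneous ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I\subseteq \Bbbk[x_1,\ldots,x_n]$ be a homogeneous ideal of big height $e$, with $\Bbbk$ algebraically closed of any characteristic. We prove that $e\,\wa(I)\geq\alpha(I)+(e-1)/\nu(I)$, where the exponent $\nu(I)$ equals $1$ when $I$ is radical. This extends the Chudnovsky-like bound of Bocci et al.\ from squarefree monomial ideals to all homogeneous ideals. We also prove a lower bound on $\wa(I)$ that involves only $\alpha(I)$ and $e$ and improves the Waldschmidt--Skoda bound. By constructing suitable zero-dimensional schemes, we show that this second bound is optimal whenever $\alpha(I)\geq e^2/2$, and in every initial degree when $e\leq 6$.
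\end{abstract}

\maketitle

\section{Introduction}

Containments between symbolic and ordinary powers of ideals are closely tied to the growth of initial degrees. Let $I$ be a nonzero proper homogeneous ideal of $R=\Bbbk[x_1,\ldots,x_n]$, and let $\alpha(I)$ be the least degree of a nonzero form in $I$. The {\it Waldschmidt constant} of $I$ is
\[\wa(I)=\lim_{t\to\infty}\frac{\alpha(I^{(t)})}{t}.\]
Write $e$ for the {\it big height} of $I$, the largest height of an associated prime. The containment $I^{(et)}\subseteq I^t$ of \cite{ELS,HoHu} gives
\begin{equation}\label{skoda}
\wa(I)\geq \frac{\alpha(I)}{e},
\end{equation}
an inequality that goes back to Waldschmidt \cite{W} and Skoda \cite{Sk} for finite sets of points. For such sets, Chudnovsky \cite{C} predicted the stronger inequality
\begin{equation}\label{chud}
\wa(I)\geq\frac{\alpha(I)+e-1}{e},
\end{equation}
and Demailly \cite{De} predicted a version involving $\alpha(I^{(m)})$.

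Bocci, et al.\ \cite[Theorem 5.3]{Betal} proved \eqref{chud} for squarefree monomial ideals by linear programming. That case also follows from a containment of Cooper, et al.\ \cite{CEHH}, who conjectured \eqref{chud} for all monomial ideals. Camarneiro, et al.\ \cite{Cetal} obtained a related bound for monomial ideals in terms of the number of variables, and Basak, Bijender and Kumar \cite{BBK} recently disproved the conjecture. In the reduced setting, H\`a and Sivakumar \cite{HS} settled the conjectures of Chudnovsky and Demailly in characteristic zero. Pokora and Szemberg \cite{PS} covered every positive characteristic. Dinh and H\`a \cite{DH} treated fat points and reduced subschemes, with the ambient dimension in place of $e$. For an arbitrary ideal, we know of no earlier improvement of \eqref{skoda}.

In this paper we ask what becomes of \eqref{chud} when nothing is assumed about $I$. Let $\nu(I)$ be the least positive integer $\nu$ for which $I$ has a homogeneous primary decomposition $\bigcap Q_i$ such that $P_i^\nu R_{P_i}$ is integral over $Q_iR_{P_i}$ for all $i$, where $P_i=\sqrt{Q_i}$. After some background in Section 2, we prove the following in Section 3.

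\begin{theorem}\label{intro1}
Let $I$ be a homogeneous ideal of big height $e$. Then
\[\wa(I)\geq\frac1e\left(\alpha(I)+\frac{e-1}{\nu(I)}\right).\]
If $I$ has no embedded primes, then $(m+e-1)\,\wa(I)\geq\alpha(I^{(m)})+(e-1)/\nu(I)$ for all $m\geq1$.
\end{theorem}

Radical ideals have $\nu(I)=1$, so \cite[Theorem 5.3]{Betal} is a special case. In characteristic zero, the first bound is attained whenever $\nu$ divides $e-1$ (Example \ref{sharpnu}).

Our main result, proved in Section 4, does not involve $\nu(I)$. For integers $j\geq h\geq2$, write $j=hk+r$ with $0\leq r<h$ and set
\[\sigma_h(j)=\min\left\{\frac{r}{hk-1},\ \frac{h-r}{hk+1}\right\}.\]
The minimum is the first term if $2r<h$, and the second term otherwise.

\begin{theorem}\label{intro2}
Let $I$ be a homogeneous ideal of big height $e\geq2$, and suppose that $\alpha(I)=ek+r$ with $k\geq1$ and $0\leq r<e$. Then
\[\wa(I)\ \geq\ \frac{\alpha(I)+\sigma_e(\alpha(I))}{e}=
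\begin{cases}
k+\dfrac{kr}{ek-1}&\mbox{if $2r<e$,}\\[10pt]
k+1-\dfrac{k(e-r)}{ek+1}&\mbox{if $2r\geq e$.}
\end{cases}\]
More generally, if $m\geq1$, $h=m+e-1$ and $j=\alpha(I^{(m)})\geq h$, then $h\,\wa(I)\geq j+\sigma_h(j)$.
\end{theorem}

In Section 5 we show that this unusual expression is the correct one. Let $w(e,j)$ be the infimum of $\wa(I)$ over all homogeneous ideals, in any number of variables, of big height $e$ and initial degree $j$.

\begin{theorem}\label{intro3}
Let $e\geq2$. If $j\leq e$, then $w(e,j)=1$. If $j=ek+r$ with $k\geq 1$ and $0\leq r<e$, then
\[w(e,j)=\frac{j+\sigma_e(j)}{e}\]
provided that $2r<e$, or that $e-r$ is a sum of at most $k+1$ positive divisors of $j-e+1$ (repetitions allowed). In particular, this equality holds if $j\geq e^2/2$ or $e\leq6$. In all other cases, $w(e,j)$ exceeds this value by less than $1/(2k(2k+1)e)$.
\end{theorem}

For example, $w(2,j)$ is $j/2$ for even $j$ and $(j^2+1)/(2j)$ for odd $j$. For each $e\geq7$, finitely many values $w(e,j)$ are only estimated by Theorem \ref{intro3}, and we do not determine them. The first is $w(7,11)$.

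The proof of Theorem \ref{intro1} combines the Frobenius and Hasse derivative method of \cite{HS,PS} with Lipman's adjoint ideals \cite{Li}, and for radical ideals it is essentially that method. Theorem \ref{intro2} needs more. We show that a counterexample would produce a form that is nearly a $q$-th power. We then split this form into linear factors over a finite extension, remove one well-chosen factor, and descend to a form of degree less than $\alpha(I)$ in $I$.

\section{Background Definitions and Results}

Throughout, $\Bbbk$ is algebraically closed and $R=\Bbbk[x_1,\ldots,x_n]$.

\subsection{Symbolic powers}
As in \cite{Betal}, we take $I^{(m)}=\bigcap_{P\in\Ass(I)}(I^mR_P\cap R)$. Both lower bounds will be proved in the following setting.

\begin{setup}\label{setup}
Fix positive integers $e,m,t$, and put $h=m+e-1$. Let $P_i$ be finitely many homogeneous primes of heights $e_i\leq e$, and let $0\neq Q_i\subseteq P_i$ be homogeneous ideals. Put
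\[J=\bigcap_i\,(Q_i^mR_{P_i}\cap R).\]
Let $F$ be a nonzero form that lies in $Q_i^tR_{P_i}$ for all $i$, and put $c=\deg F/t$. We say that {\it condition $(*_\nu)$} holds if $P_i^\nu R_{P_i}$ is integral over $Q_iR_{P_i}$ for all $i$.
\end{setup}

Given $I$, we let the $P_i$ be its associated primes and $F$ a form of least degree in $I^{(t)}$. If every $Q_i$ is $I$, then $J=I^{(m)}$. If the $Q_i$ are primary components of $I$, then $J=I^{(m)}$ provided that $m=1$ or $I$ has no embedded primes. A lower bound on $c$ that is independent of $t$ is a lower bound on $\wa(I)$.

\begin{lemma}\label{reduction}
Given data as in Setup \ref{setup}, there are such data over an algebraically closed field of positive characteristic with the same $e,m,c$ and $\alpha(J)$. If $(*_\nu)$ holds, it can be preserved.
\end{lemma}

\begin{proof}
Assume that $\Bbbk$ has characteristic zero, and put $J_i=Q_i^mR_{P_i}\cap R$. Choose $u_i\notin P_i$ with $u_iF\in Q_i^t$ and $u_iJ_i\subseteq Q_i^m$. Under $(*_\nu)$, also require $u_iP_i^\nu$ to be integral over $Q_i$. These ideals and relations, and primary decompositions of the $J_i$, are defined over a finitely generated $\mathbb Z$-subalgebra $B$ of $\Bbbk$.

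By generic freeness and \cite[\S\S9.7--9.8]{EGA}, after inverting an element of $B$ the following hold in every geometric fibre. The primes remain prime of the same height, the primary decompositions remain primary decompositions, $u_i\notin P_i$, $F\neq0$, and $J=\bigcap J_i$ has unchanged Hilbert function. The fibre of $J_i$ lies between $Q_i^m$ and $Q_i^m:u_i$, and its associated primes lie in $P_i$. So it is still $Q_i^mR_{P_i}\cap R$. Now take a geometric fibre over a closed point.
\end{proof}

\subsection{Valuations and adjoint ideals}
Let $\V_i$ be the set of divisorial valuations of $\Frac(R)$, with value group $\mathbb Z$, that are nonnegative on $R_{P_i}$. For $v\in\V_i$, choose local coordinates $\varpi,t_2,\ldots,t_n$ at the generic point of the corresponding divisor, with $v(\varpi)=1$. The {\it log discrepancy} $A(v)\geq1$ is defined by
\[dx_1\wedge\cdots\wedge dx_n=(\mbox{unit})\cdot\varpi^{A(v)}\,\frac{d\varpi}{\varpi}\wedge dt_2\wedge\cdots\wedge dt_n.\]
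Thus $A(v)-1$ is the value of the Jacobian ideal. Lipman's {\it adjoint} of an ideal $\mathfrak a\subseteq R_{P_i}$ consists of the $g$ with $v(g)+A(v)>v(\mathfrak a)$ for all $v\in\V_i$. By \cite[Theorem 1.4.1]{Li}, which holds in every characteristic, if $\mathfrak a$ is generated by $\ell$ elements, then the adjoint of $\mathfrak a^{N+\ell-1}$ lies in $\mathfrak a^N$ for all $N\geq1$. Since $Q_iR_{P_i}$ has a reduction generated by $e_i$ elements, we obtain the following.

\begin{theorem}[Lipman]\label{lipman}
Let $g\in R$ and $N\geq1$. If $v(g)+A(v)>(N+e_i-1)\,v(Q_i)$ for all $v\in\V_i$, then $g\in Q_i^NR_{P_i}$.
\end{theorem}

\begin{definition}
For $0\neq f\in R$, let $o(f)$ be the largest real number such that $v(f)\geq o(f)\,v(Q_i)$ for every $i$ and every real valuation $v$ that is nonnegative on $R_{P_i}$.
\end{definition}

We have $o(fg)\geq o(f)+o(g)$, $o(f^N)=N\,o(f)$ and $o(F)\geq t$. Nonzero constants have $o=0$.

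\subsection{Frobenius coefficients}
Suppose that $\Bbbk$ has characteristic $p>0$, and let $q$ be a power of $p$. Every $H\in\Frac(R)$ has a unique expansion
\[H=\sum_{a\in\{0,\ldots,q-1\}^n}x^aH_a^{\,q}.\]
We call the $H_a$ the {\it $q$-coefficients} of $H$. If $H$ is a form, then each nonzero $H_a$ is a form of degree $(\deg H-|a|)/q$.

Put $a^*=(q-1,\ldots,q-1)$ and $\Phi_q(H)=H_{a^*}$. Let $\partial^{[a]}$ denote the Hasse derivative, which is linear over $q$-th powers when all entries of $a$ are less than $q$. Then
\begin{equation}\label{phi}
H_a=\Phi_q(x^{a^*-a}H)\qquad\mbox{and}\qquad\Phi_q(H)^q=\partial^{[a^*]}H.
\end{equation}

\begin{lemma}\label{frob}
Let $H,f\in R$ be nonzero.
\begin{enumerate}
\item[$(i)$] For $z\in\Frac(R)$ and $v\in\V_i$, we have $q\big(v(\Phi_q(z))+A(v)\big)\geq v(z)+A(v)$.
\item[$(ii)$] If $o(H)\geq qh$, then every $H_a$ lies in $J$.
\item[$(iii)$] If $\partial^{[a]}f\neq0$, then $o(\partial^{[a]}f)\geq o(f)-|a|$.
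\item[$(iv)$] If $|a|$ is maximal subject to $H_a\neq0$, then $H_a^{\,q}=\partial^{[a]}H$. Hence $o(H_a)\geq(o(H)-|a|)/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Write $dx=dx_1\wedge\cdots\wedge dx_n$. The form $z\,dx$ is regular along the divisor of $v$ exactly when $v(z)+A(v)\geq1$. The map $z\,dx\mapsto\Phi_q(z)\,dx$ is the iterated Cartier operator, which preserves regular forms. Put $N=\lceil(v(z)+A(v))/q\rceil-1$. Then $\varpi^{-qN}z\,dx$ is regular, so $\varpi^{-N}\Phi_q(z)\,dx$ is regular. This says that $v(\Phi_q(z))+A(v)\geq N+1$.

$(ii)$ By $(i)$ and \eqref{phi}, $v(H_a)+A(v)>h\,v(Q_i)$ for all $v\in\V_i$. Apply Theorem \ref{lipman}.

$(iii)$ By Theorem \ref{lipman}, $f^q\in Q_i^NR_{P_i}$ with $N=\lfloor q\,o(f)\rfloor-e$, where nonpositive powers are the unit ideal. By the Leibniz rule, $(\partial^{[a]}f)^q=\partial^{[qa]}(f^q)$ lies in $Q_i^{N-q|a|}R_{P_i}$. Divide by $q$ and let $q\to\infty$.

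$(iv)$ The operator $\partial^{[a]}$ kills $x^b$ whenever $b\neq a$ and $|b|\leq|a|$. The last claim follows from $(iii)$.
\end{proof}

\section{A Chudnovsky-like lower bound on $\wa(I)$}

We first need a way to lower the degree of a form by one. The treatment of $p$-th powers below follows an idea from \cite{PS}.

\begin{lemma}\label{lower}
Suppose that $\Bbbk$ has characteristic $p>0$, and let $f$ be a nonconstant form. There is a nonzero form $Df$ of degree $\deg f-1$ such that $o(Df)\geq o(f)-1$ and
\[v(Df)+A(v)\geq v(f)+(e_i-1)\,v(P_i)\quad\mbox{for all $i$ and all $v\in\V_i$}.\]
\end{lemma}

\begin{proof}
Write $f=g^q$, where $q\geq1$ is a power of $p$ and $g$ is not a $p$-th power. Some partial derivative $\partial g$ is nonzero, and we set $Df=g^{q-1}\partial g$. The bound on $o(Df)$ follows from Lemma \ref{frob}$(iii)$.

Choose $z_1,\ldots,z_n\in R_{P_i}$ whose differentials form a basis of $\Omega_{R_{P_i}/\Bbbk}$, with $z_1,\ldots,z_{e_i}\in P_iR_{P_i}$. For each $l$,
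\[\frac{\partial g}{\partial z_l}\,dz_1\wedge\cdots\wedge dz_n=\pm\Big(g\prod_{b\neq l}z_b\Big)\,\frac{dg}{g}\wedge\bigwedge_{b\neq l}\frac{dz_b}{z_b}.\]
A wedge of $n$ logarithmic differentials has at most a simple pole along the divisor of $v$. Hence $v(\partial g/\partial z_l)+A(v)\geq v(g)+(e_i-1)v(P_i)$. Since $\partial$ is an $R_{P_i}$-linear combination of the $\partial/\partial z_l$, the result follows.
\end{proof}

\begin{theorem}\label{main1}
In Setup \ref{setup}, if $(*_\nu)$ holds, then $hc\geq\alpha(J)+(e-1)/\nu$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduction}, we may work in characteristic $p>0$. Put $\mu=(e-1)/\nu$ and $H=F^{\lceil qh/t\rceil}$. Then $o(H)\geq qh$, and $\deg H/q\to hc$ as $q\to\infty$. So it suffices to show that $\alpha(J)\leq\deg H/q-\mu$.

Choose $a$ with $H_a\neq0$ and $|a|$ maximal, and write $|a|=sq$. By Lemma \ref{frob}, $H_a$ is a form in $J$ of degree $\deg H/q-s$, and $o(H_a)\geq h-s$. If $s\geq\mu$, we are done.

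Otherwise, let $b=\lceil\mu-s\rceil$. Since $h-s-(b-1)>h-\mu\geq1$, we can apply Lemma \ref{lower} successively $b-1$ times to $H_a$. This gives a nonconstant form $f$ with $o(f)>h-\mu$. Let $v\in\V_i$ with $v(Q_i)>0$. Condition $(*_\nu)$ gives $v(P_i)\geq v(Q_i)/\nu$, so
\[v(Df)+A(v)>\Big(h-\mu+\frac{e_i-1}{\nu}\Big)v(Q_i)\geq(m+e_i-1)\,v(Q_i).\]
The outer inequality is trivial when $v(Q_i)=0$. By Theorem \ref{lipman}, $Df\in J$. Its degree is $\deg H/q-s-b\leq\deg H/q-\mu$.
\end{proof}

Theorem \ref{intro1} follows by taking the $Q_i$ to be primary components that realize $\nu(I)$.

\section{The Waldschmidt constant in terms of the initial degree and the big height}

Theorem \ref{intro2} is the case $Q_i=I$ of the following result.

\begin{theorem}\label{main2}
In Setup \ref{setup}, suppose that $e\geq2$, $n\geq 2$ and $j=\alpha(J)\geq h$. Then $hc\geq j+\sigma_h(j)$.
\end{theorem}

By Lemma \ref{reduction}, we may work in characteristic $p>0$. Throughout this section we write $j=hk+r$ with $0\leq r<h$, put $\sigma=\sigma_h(j)<1$, and assume for a contradiction that
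\[hc<j+\sigma.\]

\subsection{A factorization}
Our first lemma plays the role that vanishing theorems play in the work of Esnault and Viehweg \cite{EV}.

\begin{lemma}\label{factor}
We have $r\geq1$. Moreover, there are a power $q_0$ of $p$, a number $0\leq s<\sigma$, and nonzero forms $G,G'$ of degrees $j$ and $sq_0$, such that $H=G^{q_0}G'$ satisfies $o(H)>q_0h$.
\end{lemma}

\begin{proof}
We begin with an observation. Let $W$ be a nonzero form with $o(W)\geq qh$ and $\deg W=qj+d$, where $d<q$. By Lemma \ref{frob}$(ii)$, its nonzero $q$-coefficients have degree at least $j$. So $d\geq0$, and every nonzero $W_a$ has degree $j$ and $|a|=d$.

Now let $C$ be an irreducible form, and let $N_0$ be its least multiplicity in a nonzero $W_a$. By Lemma \ref{frob}$(iv)$, some Hasse derivative of order $d$ of the polynomial $W/C^{qN_0}$ is not divisible by $C$. Hence $C^{d+1}$ does not divide this polynomial. Therefore
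\begin{equation}\label{residue}
\mbox{the multiplicity of $C$ in $W$ is congruent modulo $q$ to one of $0,\ldots,d$.}
\end{equation}

Take $H=F^{\lfloor q_0h/t\rfloor+1}$ with $q_0$ large. Then $o(H)>q_0h$ and $\deg H=q_0(j+s)$ with $s<\sigma$. The observation gives $s\geq0$, so $\sigma>0$ and $r\geq1$. It also shows that every nonzero $q_0$-coefficient $H_a$ has degree $j$ and $|a|=sq_0$. By Lemma \ref{frob}$(iv)$, $o(H_a)\geq h-s$. It remains to prove that these coefficients are proportional.

Suppose that $H_a$ and $H_b$ are nonzero and not proportional. Some irreducible form $C$ has different multiplicities in them. For large $q$, put $N=\lceil qh/(h-s)\rceil$ and consider
\[W_i=H_a^{\,i}H_b^{\,N-i},\qquad 0\leq i\leq N.\]
These forms have $o(W_i)\geq qh$ and degree $qj+d$, where $d/q\to js/(h-s)$. This limit is less than $1$, because
\[s(j+1)<(h-r)+\frac{(h-r)r}{hk+1}<h.\]
So $d+j<q$ for large $q$. The multiplicities of $C$ in the $W_i$ form an arithmetic progression with more than $q$ terms. Its common difference is nonzero and at most $j$ in absolute value. Some term is therefore congruent modulo $q$ to one of $d+1,\ldots,d+j$, contradicting \eqref{residue}.
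\end{proof}

\subsection{The choice of a root}
Fix finitely many homogeneous generators of each $Q_i$. After a linear change of coordinates and rescaling, these generators and $G,G'$ are monic in $y=x_n$. Let $S=\Bbbk[x_1,\ldots,x_{n-1}]$ and $K=\Frac(S)$. Let $U\subseteq\overline K$ be the set of all roots of these polynomials in $y$. Then $T=S[U]$ is a graded domain, finite over $S$, in which the elements of $U$ are homogeneous of degree $1$. Put $K'=\Frac(T)$.

Let $\varphi_1,\varphi_2,\ldots$ be the distinct roots of $H$, and write
\[G=\prod_l(y-\varphi_l)^{j_l},\qquad G'=\prod_l(y-\varphi_l)^{q_0s_l}.\]
Thus $\sum j_l=j$ and $\sum s_l=s$. Write $j_l=hk_l+r_l$ with $0\leq r_l<h$, and put
\[s_l'=s-s_l,\qquad c_l=(j_l+s_l)/h.\]

\begin{lemma}\label{choice}
Some index $l$ with $j_l\geq1$ satisfies both
\begin{align}
hk_ls_l&\leq(1-s_l')(r_l+s_l),\label{condA}\\
(j-j_l+1)s_l&<(1-s_l')(h-r_l).\label{condB}
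\end{align}
\end{lemma}

\begin{proof}
Suppose not. Among the indices with $j_l\geq1$, let $X$ be the set of those violating \eqref{condA}, and let $Y$ be the set of the others. Modulo $h$,
\[\sum_{l\in X}r_l-\sum_{l\in Y}(h-r_l)\equiv r.\]
Hence $\sum_Y(h-r_l)\geq h-r$ or $\sum_Xr_l\geq r$.

\noindent{\it Case 1:} $\sum_Y(h-r_l)\geq h-r$. For $l\in Y$, the failure of \eqref{condB} reads
\[(j+1-h-hk_l)s_l\geq(1-s)(h-r_l).\]
Dropping $hk_l$ and summing gives $(j+1-h)s\geq(1-s)(h-r)$. This means $s\geq(h-r)/(hk+1)$, a contradiction.

\noindent{\it Case 2:} $\sum_Xr_l\geq r$. For $l\in X$ we have $k_l\geq1$, and the failure of \eqref{condA} reads
\begin{equation}\label{failA}
(hk_l-r_l-1+s_l')s_l>(1-s)r_l.
\end{equation}
It suffices to derive $(hk-r-1)s\geq(1-s)r$, since this means $s\geq r/(hk-1)$. If $k_l<k$ for all $l\in X$, then the bracket in \eqref{failA} is at most $hk-h\leq hk-r-1$, and we sum over $X$.

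Otherwise, as $\sum k_l\leq k$, we have $X=\{l\}$ and $j_l=j$. Then \eqref{failA} becomes
\[(hk-r-1)s_l+s_ls_l'>(1-s)r.\]
If $hk-r-1\geq1$, the left side is at most $(hk-r-1)s$, as required. If $hk-r-1=0$, then $k=1$ and $r=h-1$, so $s<1/(h+1)\leq1/3$. This is incompatible with $s_ls_l'>1-s$.
\end{proof}

Renumber so that the index given by Lemma \ref{choice} is $1$. Define
\[g=\frac{G}{y-\varphi_1}\in T[y],\qquad\lambda=\frac{s_1}{k_1+1-c_1},\qquad\theta=\frac{s_1}{c_1-k_1},\]
with $\theta=0$ if $s_1=0$. For $l\neq1$ put $\gamma_l=s_l+\lambda c_l$, and let $\gamma=\sum_{l\neq1}\gamma_l$. We claim that
\begin{equation}\label{numbers}
\theta k_1+s_1'\leq1,\qquad\gamma<1,\qquad\theta<h.
\end{equation}
The first inequality follows from \eqref{condA}, since $c_1-k_1=(r_1+s_1)/h$. The second is a rearrangement of \eqref{condB}, since
\[\gamma=s_1'+\frac{s_1(j-j_1+s_1')}{h-r_1-s_1}.\]
The third is clear if $r_1>0$. If $r_1=0$, then $k_1\geq1$, and \eqref{condA} forces $s_1=0$.

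\subsection{An inequality for valuations}
The next lemma uses the fact that the value of an ideal has integer slopes along a segment of valuations, in the style of \cite{FJ}.

\begin{lemma}\label{tree}
Let $v\in\V_i$ with $v(Q_i)>0$, and let $\tilde v$ be an extension of $v$ to $K'(y)$. Put $\rho=\max_{u\in U}\tilde v(y-u)$ and $\omega_l=\tilde v(\varphi_1-\varphi_l)$. Then
\[\tilde v(g)+\rho+\sum_{l\neq1}\gamma_l\omega_l>h\,v(Q_i).\]
\end{lemma}

\begin{proof}
Note that $\tilde v\geq0$ on $T[y]$, which is integral over $R$. Choose $u\in U$ with $\tilde v(y-u)=\rho$. For $0\leq\tau\leq\rho$, define a valuation $v_\tau$ on $K'(y)$ by
\[v_\tau\Big(\sum_N a_N(y-u)^N\Big)=\min_N\,\big(\tilde v(a_N)+N\tau\big),\qquad a_N\in K'.\]
We have $0\leq v_\tau\leq\tilde v$ on $T[y]$, so $v_\tau$ is nonnegative on $R_{P_i}$. By the maximality of $\rho$, we have $\tilde v(y-u')=\min\{\rho,\tilde v(u-u')\}$ for $u'\in U$. Hence
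\[v_\tau(y-u')=\min\{\tau,\tilde v(y-u')\}\quad\mbox{for all $u'\in U$}.\]

Put $b_l=\tilde v(y-\varphi_l)$, and consider
\[\psi(\tau)=v_\tau(Q_i),\qquad\delta(\tau)=\frac{v_\tau(H)}{q_0h}=\sum_lc_l\min\{\tau,b_l\}.\]
Each generator of $Q_i$ is a product of factors $y-u'$ with $u'\in U$. So $\psi$ is concave and piecewise linear with {\it integer} slopes, $\psi(0)=0$, and $\psi(\rho)=v(Q_i)$. Since $o(H)>q_0h$, we have $\delta\geq\psi$, and
\[E:=\delta(\rho)-\psi(\rho)>0.\]
Put $\eta=\rho-b_1\geq0$. For $l\neq1$ we have $\omega_l\geq\min\{b_1,b_l\}$, and so
\begin{equation}\label{t1}
b_l\leq\omega_l+\eta.
\end{equation}

Let $\tau_0$ be the largest number in $[0,b_1]$ such that all slopes of $\psi$ on $(0,\tau_0)$ are at least $k_1+1$. Then
\[(k_1+1)\tau_0\leq\psi(\tau_0)\leq\delta(\tau_0)\leq c_1\tau_0+\sum_{l\neq1}c_l\omega_l,\]
which gives
\begin{equation}\label{t2}
s_1\tau_0\leq\lambda\sum_{l\neq1}c_l\omega_l.
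\end{equation}
If $\tau_0<b_1$, then all slopes of $\psi$ on $(\tau_0,\rho)$ are at most $k_1$. Therefore
\[E\geq c_1(b_1-\tau_0)-k_1(\rho-\tau_0)=(c_1-k_1)(b_1-\tau_0)-k_1\eta.\]
Multiplying by $\theta$ gives
\begin{equation}\label{t3}
s_1(b_1-\tau_0)\leq\theta E+\theta k_1\eta,
\end{equation}
and this also holds when $\tau_0=b_1$. Combining \eqref{t1}, \eqref{t2} and \eqref{t3}, and then using \eqref{numbers}, we get
\begin{align*}
h\,v(Q_i)&=\tilde v(G)+s_1b_1+\sum_{l\neq1}s_lb_l-hE\\
&\leq\tilde v(G)+\sum_{l\neq1}\gamma_l\omega_l+(\theta k_1+s_1')\eta-(h-\theta)E\\
&<\tilde v(G)+\sum_{l\neq1}\gamma_l\omega_l+\eta.
\end{align*}
Finally, $\tilde v(G)+\eta=\tilde v(g)+\rho$.
\end{proof}

\subsection{Descent}
We now use $g$ to produce a form of degree less than $j$ in $J$.

\begin{proof}[Proof of Theorem \ref{main2}]
For each pair $(i,v)$ with $v\in\V_i$, the condition
\begin{equation}\label{test}
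v(f)+A(v)>h\,v(Q_i)
\end{equation}
defines a $\Bbbk$-subspace of $R$, which is all of $R$ if $v(Q_i)=0$. By Theorem \ref{lipman}, the intersection of these subspaces lies in $J$. Each $R_d$ has finite dimension. So there is a finite set $\mathcal F$ of pairs with $v(Q_i)>0$ such that no nonzero form of degree less than $j$ satisfies \eqref{test} for all pairs in $\mathcal F$. We will construct such a form.

Choose a $K$-basis of $K'$ consisting of homogeneous elements of $T$. Multiply its coordinate functionals by a common homogeneous denominator. This gives finitely many $K$-linear maps $\pi:K'\to K$, with no common nonzero zero, that restrict to homogeneous maps $T\to S$. Extend them $K(y)$-linearly to $K'(y)$.

For a power $q$ of $p$, put
\[\xi=\prod_{l\neq1}(\varphi_1-\varphi_l)^{\lceil q\gamma_l\rceil}\in T,\]
and choose one of these maps $\pi$ with $\pi(\xi)\neq0$. Then $W=\pi(\xi g^q)$ lies in $S[y^q]$, and it is nonzero because $g$ is monic. It is a form of degree $q(j-1+\gamma)+O(1)$. Since $\gamma<1$, for large $q$ any nonzero $q$-coefficient $W_a$ has degree less than $j$. Also $a_n=0$, because $W\in S[y^q]$. It suffices to show, for each $(i,v)\in\mathcal F$, that $W_a$ satisfies \eqref{test} once $q$ is large.

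Let $\tilde v_1,\ldots,\tilde v_N$ be the extensions of $v$ to $K'(y)$. For each $\tilde v_\beta$, let $\rho_\beta=\tilde v_\beta(y-u_\beta)$ be the maximum from Lemma \ref{tree}, where $u_\beta\in U$. By weak approximation, there are $\epsilon_\beta\in K'(y)$ with
\[\sum_\beta\epsilon_\beta=1,\qquad\tilde v_\beta(\epsilon_\beta)\geq0,\qquad\tilde v_{\beta}(\epsilon_{\beta'})\geq\rho_{\beta}\quad\mbox{for $\beta'\neq\beta$}.\]
Set
\[z=\sum_\beta\epsilon_\beta^{\,q}\,(y-u_\beta)^{q-1},\qquad B=\pi(\xi g^qz)\in K(y).\]
Then $\tilde v_\beta(z)\geq(q-1)\rho_\beta$ for all $\beta$. By Lemma \ref{tree}, there is an $\varepsilon>0$, independent of $q$, such that
\[\tilde v_\beta(\xi g^qz)\geq q\big(h\,v(Q_i)+\varepsilon\big)-\rho_\beta\quad\mbox{for all $\beta$}.\]
The valuation ring of $v$ is essentially of finite type over $\Bbbk$, so its integral closure in $K'(y)$ is a finite module. Hence $v(\pi(f))\geq\min_\beta\tilde v_\beta(f)-C_0$ for all $f\in K'(y)$, with a constant $C_0$. Consequently
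\begin{equation}\label{vB}
v(B)\geq q\big(h\,v(Q_i)+\varepsilon\big)-O(1).
\end{equation}

The Hasse derivative $\partial_y^{[q-1]}$ is linear over $K'(y^q)$ and commutes with $\pi$. It sends $z$ to $\sum\epsilon_\beta^{\,q}=1$. Thus
\[\partial_y^{[q-1]}B=W=\partial_y^{[q-1]}(y^{q-1}W).\]
Write $x^{a^*-a}=My^{q-1}$, with $M$ a monomial of $S$. By \eqref{phi},
\[W_a=\Phi_q(My^{q-1}W)=\Phi_q(MB).\]
Lemma \ref{frob}$(i)$ and \eqref{vB} now give
\[v(W_a)+A(v)\geq h\,v(Q_i)+\varepsilon-O(1/q).\]
For large $q$, the form $W_a$ therefore satisfies \eqref{test} for every pair in $\mathcal F$. This is the desired contradiction.
\end{proof}

\section{The Waldschmidt constant for some zero-dimensional schemes}

In this section we prove Theorem \ref{intro3}, using zero-dimensional subschemes of $\mathbb P^e$ with $e\geq2$. The characteristic is arbitrary. The following example shows the basic phenomenon.

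\begin{example}
For $N\geq2$, the ideal $(y-x^N,x^{N+1})$ defines a subscheme of $\mathbb A^2\subseteq\mathbb P^2$ that lies on no line. Its homogeneous ideal $I$ has $\alpha(I)=2$. However, $y^{N+1}$ is integral over $(y-x^N,x^{N+1})^N$, so $\wa(I)\leq1+1/N$.
\end{example}

\subsection{A family of local ideals}
The next construction is suggested by the relation between adjoint ideals and intersections of reductions; see \cite{HySm}.

Let $a_2,\ldots,a_e$ be positive integers dividing $L$, with $\sum_{a_i\geq2}1/a_i\leq1$. In $\Bbbk[z_1,\ldots,z_e]$, give $z_1$ weight $1/L$, and give $z_i$ weight $1/a_i$ for $i\geq2$. Write $\ord(f)$ for the least weight of a monomial of $f$. The part of $f$ of that weight is its {\it initial form}. Define
\[Q=\Big(z_2^{a_2}-z_1^L,\ \ldots,\ z_e^{a_e}-z_1^L,\ \ z_1^{b}\prod_{a_i\geq2}z_i\Big),\]
where $b\geq0$ is chosen so that the last generator has weight $1$. Since $Q$ is weighted homogeneous, it contains the initial form of each of its elements.

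\begin{lemma}\label{block}
The ideal $Q$ is primary to the origin, and the following hold.
\begin{enumerate}
\item[$(i)$] There is a constant $C$ such that $\ord(f)\geq N$ implies $f\in Q^{N-C}$.
\item[$(ii)$] If $N/L<e-\sum_{i=2}^e1/a_i$, then $z_1^N\notin Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
At a common zero of the first $e-1$ generators, either all coordinates vanish or none does. So $Q$ is primary to the origin. The polynomial ring is therefore a finite graded module over the subring generated by the $e$ generators of $Q$. These all have weight $1$, which gives $(i)$.

The quotient by the first $e-1$ generators is free over $\Bbbk[z_1]$, with basis the monomials $\prod z_i^{b_i}$ where $0\leq b_i<a_i$. It is graded by $\prod\mathbb Z/a_i$, with degree zero part $\Bbbk[z_1]$. The degree zero part of the ideal generated by the last generator is generated by
\[z_1^b\prod_{a_i\geq2}z_i^{a_i}=z_1^{\,b+L\cdot\#\{i\,:\,a_i\geq2\}}.\]
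This has weight $1+\sum_{i=2}^e(1-1/a_i)$, which proves $(ii)$.
\end{proof}

Let $z_1,\ldots,z_e$ be polynomial coordinates on an affine chart of $\mathbb P^e$. Then $Q$ defines a scheme supported at one point, which we call a {\it block}. The ideal $I$ of a union of blocks with distinct supports has big height $e$. A form lies in $I^{(N)}$ if and only if its dehomogenization lies in $Q^N$ at each block.

Suppose that linear forms $\ell_l$ and rational numbers $c_l\geq0$ satisfy $\sum c_l\,\ord(\ell_l)\geq1$ at each block. Applying Lemma \ref{block}$(i)$ to $\prod\ell_l^{Nc_l}$, for large and divisible $N$, gives
\begin{equation}\label{upper}
\wa(I)\leq\sum c_l.
\end{equation}

In the next two lemmas, the support of the block can be chosen outside any given finite set.

\begin{lemma}\label{one}
Let $\ell$ be a linear form, and let $k\geq1$ and $b\geq0$ be integers. Let $c>k$ be a rational number with $b<c(e-1/k)$. If a form $f$ is not divisible by $\ell^{b+1}$, then there is a block with $\ord(\ell)=1/c$ on which $f$ does not vanish.
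\end{lemma}

\begin{proof}
Write $f=\ell^if_0$ with $\ell\nmid f_0$, so $i\leq b$. Choose a point $P$ with $\ell(P)=0$ and $f_0(P)\neq0$, and affine linear coordinates $z_1,\ell,z_3,\ldots,z_e$ centred at $P$. For $L$ large and divisible, put $z_2=\ell-z_1^{L/c}$, $a_2=k$ and $a_3=\cdots=a_e=L$.

Since $c>k$, the initial form of $\ell$ is $z_1^{L/c}$, and that of $f$ is $f_0(P)z_1^{iL/c}$. For large $L$ we have $i/c<e-1/k-(e-2)/L$. So $f\notin Q$ by Lemma \ref{block}$(ii)$.
\end{proof}

For $1\leq d<e\leq j$, set
\[M_d=\Big\lfloor\frac{j-e+1}{d}\Big\rfloor+1,\qquad\zeta_d=\frac{d-1/M_d}{j-e+d}.\]
Then $0<\zeta_d\leq1/M_d$, with equality on the right when $d$ divides $j-e+1$.

\begin{lemma}\label{two}
Let $e\geq3$, and let $\ell,x$ be independent linear forms. Let $0<\zeta<\zeta_d$ be a rational number whose reduced denominator is at least $j$. If a form $f$ of degree $j-1$ is not divisible by $\ell^{e-d}$, then there is a block on which $f$ does not vanish, with $\ord(\ell)=1$ and $\ord(x+\kappa\ell)=\zeta$ for all $\kappa\in\Bbbk$.
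\end{lemma}

\begin{proof}
Complete $\ell,x$ to a system of homogeneous coordinates. Write $f=\sum f_{ab}\ell^ax^b$, with $f_{ab}$ a form in the remaining coordinates. Choose a point $P$ of $\Lambda=\{\ell=x=0\}$ at which no nonzero $f_{ab}$ vanishes. Use the remaining coordinates to obtain an affine chart, with linear coordinates $z_1,z_4,\ldots,z_e$ along $\Lambda$ centred at $P$. For $L$ large and divisible, put
\[z_2=\ell,\quad z_3=x-z_1^{L\zeta},\quad a_2=1,\quad a_3=M_d,\quad a_4=\cdots=a_e=L.\]
The initial form of $x+\kappa\ell$ is $z_1^{L\zeta}$, because $\zeta<1/M_d\leq1$.

The numbers $a+b\zeta$ with $0\leq b<j$ are distinct. So, modulo $Q$, the initial form of $f$ is a nonzero multiple of $z_1^{L(a+b\zeta)}$, where $a+b\zeta$ is minimal subject to $f_{ab}\neq0$. Some nonzero $f_{ab}$ has $a\leq e-d-1$ and $a+b\leq j-1$. Hence this minimum is at most
\[(e-d-1)+(j-e+d)\zeta<e-1-1/M_d.\]
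For large $L$, Lemma \ref{block}$(ii)$ gives $f\notin Q$.
\end{proof}

\subsection{Optimality of the bounds}

\begin{proof}[Proof of Theorem \ref{intro3}]
The lower bounds come from Theorem \ref{intro2} and from $\wa(I)\geq1$. The latter holds because a nonzero form in the $t$-th symbolic power of a homogeneous prime has degree at least $t$.

For the upper bounds, we build a scheme one block at a time. As long as some nonzero form of degree $j-1$ vanishes on the current scheme, we add a block at a new point on which that form does not vanish. Each step lowers the dimension of the space of such forms. So the process ends with an ideal $I$ such that $\alpha(I)\geq j$. In Cases 1--3 we will have $\wa(I)<(j+1)/e$, and then $\alpha(I)=j$ by \eqref{skoda}.

\noindent{\it Case 1:} $j\geq e$ and $2r<e$. Fix a linear form $\ell$, and take a rational $c$ slightly larger than
\[\frac{j-1}{e-1/k}=k+\frac{kr}{ek-1}.\]
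No nonzero form of degree $j-1$ is divisible by $\ell^j$. So Lemma \ref{one}, with $b=j-1$, supplies all the blocks. By \eqref{upper}, $\wa(I)\leq c$.

\noindent{\it Case 2:} $j\geq e\geq3$ and $2r\geq e$. Write $e-r=d_1+\cdots+d_u$, with $u\leq k+1$ positive parts, and put $k_0=k+1-u$. Suppose that rational numbers $s_l\geq0$, with sum $s<1$, satisfy
\begin{equation}\label{system}
s_l+(s-s_l)\zeta_{d_l}\geq1/M_{d_l}\quad\mbox{for $l=1,\ldots,u$}.
\end{equation}
We claim that $w(e,j)\leq(j+s)/e$.

Choose pairwise nonproportional linear forms $x,\ell_1,\ldots,\ell_u$ in one pencil. The product $x^{ek_0}\prod\ell_l^{\,e-d_l}$ has degree $j$. So a nonzero form of degree $j-1$ fails to be divisible by $x^{ek_0}$ or by some $\ell_l^{\,e-d_l}$. Fix a small rational $\varepsilon>0$. In the first situation $k_0\geq1$, and we use Lemma \ref{one} for $x$, with parameters $k_0$, $b=ek_0-1$ and $c=(1+\varepsilon)k_0$. In the second, we use Lemma \ref{two} for $\ell_l$ and $x$, with $d=d_l$ and $\zeta$ close to $\zeta_{d_l}$.

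Give $x$ the coefficient $(1+\varepsilon)k_0$, and give $\ell_l$ the coefficient $(1+\varepsilon)(e-d_l+s_l)/e$. The hypothesis of \eqref{upper} clearly holds at blocks of the first kind. At blocks of the second kind, it holds for $\zeta$ close enough to $\zeta_{d_l}$, because \eqref{system} is equivalent to
\[(e-d_l+s_l)+(j-e+d_l+s-s_l)\zeta_{d_l}\geq e.\]
Thus $\wa(I)\leq(1+\varepsilon)(j+s)/e$, which proves the claim.

If each $d_l$ divides $j-e+1$, take $s_l=d_l/(ek+1)$. Then $\zeta_{d_l}=1/M_{d_l}$ and
\[s_l(M_{d_l}-1)=\frac{j-e+1}{ek+1}=1-s.\]
So \eqref{system} holds, with $s=(e-r)/(ek+1)=\sigma_e(j)$.

In general, we can take $u=1$ and $s=1/M$, where
\[M=M_{e-r}=\Big\lfloor\frac{ek+1}{e-r}\Big\rfloor\geq2k.\]
Then $s-\sigma_e(j)<1/M-1/(M+1)\leq1/(2k(2k+1))$, which is the stated estimate.

\noindent{\it Case 3:} $e=2$ and $j=2k+1$. Start with the block $(\ell,x^j)$, for which $\ord(\ell)=1$ and $\ord(x)=1/j$. Any form of degree $j-1$ that vanishes on it is divisible by $\ell$, and so it is not divisible by $x^{2k}$ unless it is zero. Add blocks from Lemma \ref{one} for $x$, with $b=2k-1$ and $c=(1+\varepsilon)k$. The coefficients $(k+1)/j$ for $\ell$ and $(1+\varepsilon)k$ for $x$ satisfy the hypothesis of \eqref{upper}. As $\varepsilon\to0$, their sum tends to $(j+\sigma_2(j))/2$.

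\noindent{\it Case 4:} $j<e$. Use Lemma \ref{one} with $k=1$, $b=j-1$ and $c=1+\varepsilon$, but replace each $Q$ by $Q+(\ell^j)$. If $i<j$ and $\ell^i\notin Q$, then $\ell^i\notin Q+(\ell^j)$, since $\ell$ vanishes at the support. So the process still works, and \eqref{upper} still applies. We get $\alpha(I)=j$ and $\wa(I)\leq1+\varepsilon$.

Finally, suppose that $2r\geq e$. If $j\geq e^2/2$, then $k+1>e/2\geq e-r$, so $e-r$ is a sum of at most $k+1$ ones. If $e\leq6$, the same is true except when $e=6$ and $j=9$. There $e-r=2+1$ is a sum of two divisors of $j-e+1=4$.
\end{proof}

We close by returning to Theorem \ref{intro1}.

\begin{example}\label{sharpnu}
Suppose that $\Bbbk$ has characteristic zero and that $e-1=\nu d$, with $\nu,d\geq1$. Take affine linear coordinates $\ell,z_2,\ldots,z_e$ centred at a point of a fixed hyperplane $\ell=0$. Let $\phi$ be a sum of $d$ squarefree monomials of degree $\nu$ in the $z_i$, with disjoint supports, and put
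\[Q=(\ell-\phi,\ z_2^\nu,\ldots,z_e^\nu).\]
Give $\ell$ weight $1$ and each $z_i$ weight $1/\nu$. Then $Q$ is primary to the origin and generated in weight $1$, so Lemma \ref{block}$(i)$ holds for it. In particular, $\ell$ and the $\nu$-th power of the maximal ideal are integral over $Q$. Modulo $Q$, the power $\ell^{d(\nu-1)}$ is a nonzero multiple of $(z_2\cdots z_e)^{\nu-1}$, so it is not in $Q$.

As above, place such schemes at enough points of the hyperplane. This gives an ideal $I$ of big height $e$ with $\wa(I)=1$, $\nu(I)\leq\nu$ and
\[\alpha(I)\geq d(\nu-1)+1=e-\frac{e-1}{\nu}.\]
Theorem \ref{intro1} forces $\nu(I)=\nu$, and its first inequality is an equality for $I$.
\end{example}

\end{document}
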